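# Learning a Die with Finite Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A machine with $S$ memory states watches an endless sequence of rolls of a die with $d+1$ faces and keeps an estimate of the face probabilities. Leighton and Rivest proved in 1986 that for a coin the minimax mean squared error has order $1/S$. We determine the power of $S$ for every die. With four or more faces the error has order $(\log S/S)^{2/d}$. With three faces it lies between constant multiples of $\log S/S$ and $\log^2 S/S$. For a coin it is asymptotic to $1/(6S)$. We also find, up to a constant factor, the optimal error probability for testing any finite number of hypotheses about a coin. The proofs work with the weights of the rooted spanning trees of the machine, whose sum acts as a potential.

**MSC classification.** Primary: 62C20; secondary: 60J10, 68Q45.

## 1. Introduction.

Many statistical procedures run on a device whose memory is fixed, while the stream of observations is practically unlimited. The standard model of such a device, due to Hellman and Cover [11], is a finite automaton with time-invariant, possibly randomized transitions. Independent observations turn its state into a Markov chain, and its performance is read off the long-run distribution of this chain.

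Memory is needed both to store an answer and to weigh the evidence for it. For a coin the second need dominates. About $1/\varepsilon$ states suffice to store the bias with accuracy $\varepsilon$, but Leighton and Rivest [12] proved that about $1/\varepsilon^2$ are needed to learn it. Roughly speaking, each stored value comes with $1/\varepsilon$ further states that compare it with its neighbors.

For a die with $d+1$ faces there are about $\varepsilon^{-d}$ values to store, and the same reasoning suggests $\varepsilon^{-d-1}$ states. We show that this is wrong as soon as the die has three faces. The states that weigh evidence can be shared so widely that learning costs only a polylogarithmic factor more than storing.

### 1.1. Our contribution.

Let $R_d(S)$ be the minimax mean squared error of a machine with $S$ states. We prove that

$$
R_1(S)\sim\frac1{6S},\qquad
c\,\frac{\log S}{S}\le R_2(S)\le C\,\frac{\log^2S}{S},\qquad
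R_d(S)\asymp\Big(\frac{\log S}{S}\Big)^{2/d}\quad(d\ge3).
$$

This settles the order of the risk for every die except the one with three faces. There it settles the power of $S$ and leaves a factor $\log S$ open.

Our starting point is an idea of Cominetti, Quattropani, and Scarsini [8]. In their game each vertex of a graph selects one row of a transition matrix and pays its stationary probability. By counting spanning unicycles they write this probability as $\Omega_i/\Omega$, where $\Omega_i$ is the weight of the spanning trees rooted at $i$. They then use the normalizing sum $\Omega$ as a potential that records the effect of changing a row. A memory state is a vertex of the same kind, except that the unknown parameter moves all rows at once.

We first treat the coin. Here the logarithm of the normalized potential is convex, and its total curvature is at most $S-1$. This is a budget for the information that the machine can hold about all values of the bias together. Spending it optimally gives the constant $1/6$, and also the optimal error for testing many hypotheses.

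We then turn to dice. The unicycle count shows that a positive fraction of the stored values each need about $\log(1/\varepsilon)$ states essentially of their own. For the upper bound we build a machine that forgets the leading digits of its estimate whenever it tests a later digit, and then learns them again on a faster time scale. The spanning trees of lowest order give its stationary distribution.

### 1.2. Related literature.

Hellman and Cover [11] solved the problem of testing two hypotheses. Yakowitz [15] and Chandrasekaran and Lakshmanan [7] studied more than two. The latter describe the optimal design as open, and for three hypotheses about a coin they give machines within one bit of the optimal memory.

Samaniego [13] analyzed estimators of a bias that move only between adjacent states. Leighton and Rivest [12] proved $R_1(S)\asymp1/S$ and showed that such linear machines are as good as general ones in mean squared error. Theirs is the closest earlier work. In particular, the use of the tree formula to express stationary probabilities through polynomials with nonnegative coefficients is due to them. Berg, Ordentlich, and Shayevitz [2] attained the order $1/S$ without randomization. For a Gaussian mean, where likelihood ratios are unbounded, Hellman [10] showed that a machine can match the best quantizer.

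For larger alphabets, recent work in this model concerns properties of the distribution, such as uniformity [3] and entropy [5]; see the survey [4]. For the distribution itself we know of no published bounds beyond the elementary ones in Example 1. We have not found the sharp constant for a coin in the literature either.

Several of our tools are classical. Theorem 1 integrates the Cramér–Rao inequality, in the spirit of the van Trees inequality [9]. Theorem 3 extends the argument of [11], which balances the flow across level sets of a likelihood ratio. Chains of binary tests were used for estimation in [2], and separation of time scales goes back to Simon and Ando [14].

### 1.3. Organization of the paper.

Section 2 fixes the model. Section 3 collects the facts about spanning trees. Section 4 deals with the coin. Sections 5 and 6 contain the lower and the upper bound for dice.

## 2. Machines and notations.

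The die has faces $0,1,\dots,d$. Its parameter is $\theta=(\theta_1,\dots,\theta_d)$, and $\theta_0=1-\sum_{a\ge1}\theta_a$. The set of parameters is $\Theta$. A parameter is *interior* if all $d+1$ probabilities are positive. Logarithms are natural, and unspecified constants depend only on $d$.

**Definition 1.** A *machine* consists of a finite set $V$ of states, an initial state, stochastic matrices $T^0,\dots,T^d$ on $V$, and an output map $t:V\to[0,1]^d$. On seeing face $a$ in state $i$, it moves to $j$ with probability $T^a_{ij}$.

Under independent rolls the state is a Markov chain with matrix $\pi(\theta)=\sum_a\theta_aT^a$. Let $\rho_\theta(i)$ be the expected long-run fraction of time spent in state $i$. The *risk* and the *minimax risk* are

$$
r(\theta)=\sum_{i\in V}\rho_\theta(i)\,\|t(i)-\theta\|_2^2,
\qquad
R_d(S)=\inf_{|V|\le S}\ \sup_{\theta\in\Theta}r(\theta).
$$

**Example 1.** Let $d=1$ and $V=\{0,\dots,S-1\}$. In state $i$, move up on face $1$ with probability $1-i/(S-1)$, move down on face $0$ with probability $i/(S-1)$, and output $i/(S-1)$. The stationary distribution is binomial, and the largest risk is $1/(4(S-1))$; see [12, 13]. Running one such counter for each coordinate gives $R_d(S)=O(S^{-1/d})$.

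Conversely, the balls of radius $(\sup r)^{1/2}$ around the outputs cover $\Theta$. Hence $R_d(S)\ge cS^{-2/d}$.

**Remark 1.** The positive entries of $\pi(\theta)$ are the same for all interior $\theta$. We call the machine *irreducible* if these matrices are irreducible. Given any machine, delete its unreachable states and let it return to the initial state with probability $\gamma$ at each step. The new machine is irreducible. Its stationary distribution is an Abel mean of the distributions of the old chain, so it tends to $\rho_\theta$ as $\gamma\to0$. By bounded convergence, it suffices to prove lower bounds on integrals of the risk for irreducible machines.

## 3. Markov chains and spanning trees.

An *$i$-rooted tree* on $V$ gives each vertex other than $i$ one outgoing edge, in such a way that all paths lead to $i$. A *unicycle* on $V$ gives every vertex one outgoing edge and contains exactly one cycle. Given a stochastic matrix $\pi$, the weight of a set of edges is the product of their entries. Let $\Omega_i$ be the total weight of the $i$-rooted trees, and let $\Omega=\sum_i\Omega_i$.

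The first statement below is the Markov chain tree theorem [1, 12]. The proof through unicycles follows [8].

**Lemma 1.** *If $\pi$ is irreducible, its stationary distribution is $\rho(i)=\Omega_i/\Omega$. Moreover, for every $A\subseteq V$,*

$$
\sum_{i\in A,\ j\notin A}\rho(i)\pi_{ij}=\sum_{i\in A,\ j\notin A}\rho(j)\pi_{ji}.\tag{1}
$$

*Proof.* Adding the edge $(i,j)$ is a bijection from $i$-rooted trees to unicycles whose cycle contains $(i,j)$. These unicycles therefore have total weight $\Omega_i\pi_{ij}$. A cycle leaves $A$ as often as it enters $A$, so (1) holds for the vector $(\Omega_i)$. When $A$ is a single vertex, this is the equation of stationarity. ∎

### 3.1. The potential of a machine.

Let $d=1$ and $\eta=\log(\theta/(1-\theta))$. The *potential* of an irreducible machine is

$$
\Psi(\eta)=\log\frac{\Omega}{(1-\theta)^{|V|-1}},
$$

where $\Omega$ is computed from $\pi(\theta)$. We write $\mathrm{KL}$ for relative entropy.

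**Proposition 1.** *Consider an irreducible machine with at most $S$ states.*

*(a) The potential is convex and $0\le\Psi'\le S-1$. In particular, $\int_{\mathbb R}\Psi''\le S-1$.*

*(b) The mean output $g=\sum_i\rho_\theta(i)t(i)$ satisfies $|dg/d\eta|\le\sqrt{r(\theta)\Psi''(\eta)}$.*

*(c) If $\theta,\tilde\theta$ correspond to $\eta,\tilde\eta$, then*

$$
\mathrm{KL}(\rho_\theta\|\rho_{\tilde\theta})+\mathrm{KL}(\rho_{\tilde\theta}\|\rho_\theta)\le(\tilde\eta-\eta)\big(\Psi'(\tilde\eta)-\Psi'(\eta)\big).
$$

*Proof.* We have $\pi_{ij}=(1-\theta)(T^0_{ij}+e^\eta T^1_{ij})$, and a tree has $|V|-1$ edges. Hence

$$
\Omega_i=(1-\theta)^{|V|-1}\sum_{h=0}^{|V|-1}c_{ih}e^{h\eta},
$$

with coefficients $c_{ih}\ge0$ that do not depend on $\eta$. Give the pair $(i,h)$ probability $c_{ih}e^{h\eta-\Psi(\eta)}$. By Lemma 1, the marginal law of $i$ is $\rho_\theta$. Differentiation gives

$$
\Psi'=\mathbb E h,\qquad \Psi''=\operatorname{Var}h,\qquad dg/d\eta=\operatorname{Cov}(t(i),h).
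$$

This proves (a). It also proves (b), because $\operatorname{Var}t(i)\le r(\theta)$. For the laws of the pair $(i,h)$, the inequality in (c) is an equality. Passing to marginals cannot increase relative entropy. ∎

### 3.2. Two time scales.

**Lemma 2.** *Let $\pi',\pi''$ be irreducible stochastic matrices on disjoint sets $V',V''$, with stationary distributions $\rho',\rho''$. Let $\pi^\gamma$ be a stochastic matrix on $V'\cup V''$ that differs by $O(\gamma)$ from the block-diagonal matrix with blocks $\pi',\pi''$. Suppose that it moves from $i$ to the other block with probability $\gamma\sigma(i)$, and that*

$$
c'=\sum_{i\in V'}\rho'(i)\sigma(i)>0,\qquad c''=\sum_{i\in V''}\rho''(i)\sigma(i)>0.
$$

*Then, as $\gamma\to0$, the stationary distribution of $\pi^\gamma$ tends to*

$$
\frac{c''\rho'+c'\rho''}{c'+c''}.\tag{2}
$$

*The convergence is uniform if $\pi',\pi'',\sigma$ depend continuously on a parameter in a compact set and the $O(\gamma)$ bound is uniform.*

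*Proof.* Let $i\in V'$. Every $i$-rooted tree has an edge from $V''$ to $V'$. If this is its only edge between the blocks, the tree consists of an $i$-rooted tree on $V'$, a tree on $V''$ rooted at some $j$, and an edge from $j$ into $V'$. All other trees have weight $O(\gamma^2)$. Thus

$$
\Omega_i=\gamma\,\Omega'_i\sum_{j\in V''}\Omega''_j\sigma(j)+O(\gamma^2)=\gamma\,\Omega'\Omega''\rho'(i)\,c''+O(\gamma^2).
$$

A symmetric formula holds on $V''$. Normalizing gives (2). On a compact parameter set, $\Omega',\Omega'',c',c''$ are bounded away from zero, which gives uniformity. ∎

## 4. The coin.

### 4.1. The minimax constant.

**Theorem 1.** *We have*

$$
\frac1{\big(3+\sqrt{6(S-1)}\big)^2}\le R_1(S)\le\frac{1+o(1)}{6S}.
$$

*Proof.* For the lower bound, take an irreducible machine with mean output $g(\theta)$. Since $|g-\theta|\le\sqrt r$, integration by parts gives

$$
\int_0^1\theta(1-\theta)g'(\theta)\,d\theta=\int_0^1(2\theta-1)g\,d\theta\ge\frac16-\int_0^1|2\theta-1|\sqrt r\,d\theta.
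$$

By Proposition 1(b), the left side is at most $\int_{\mathbb R}\theta(1-\theta)\sqrt{r\Psi''}\,d\eta$. Apply the Cauchy–Schwarz inequality and Proposition 1(a), and use $d\theta=\theta(1-\theta)\,d\eta$. We obtain

$$
\frac16\le\int_0^1|2\theta-1|\sqrt r\,d\theta+\Big((S-1)\int_0^1\theta(1-\theta)\,r\,d\theta\Big)^{1/2}.
$$

By Remark 1, this holds for every machine. If $r\le R$, the right side is at most $\sqrt R\,\big(1/2+\sqrt{(S-1)/6}\big)$. The lower bound follows.

For the upper bound, fix $\beta\in(0,1)$ and consider the density $f(x)=6(1-\beta)x(1-x)+\beta$. Choose $0=s_0<\dots<s_S=1$ so that $f$ gives mass $1/S$ to each interval $[s_i,s_{i+1}]$. The states are $0,\dots,S-1$. In state $i$ the machine outputs $s_i$. It moves up on face $1$ with probability $1-s_{i+1}$, and down on face $0$ with probability $s_i$. Its long-run distribution satisfies

$$
\rho_\theta(i)\,\theta(1-s_{i+1})=\rho_\theta(i+1)\,(1-\theta)s_{i+1}.
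$$

Multiply by $s_{i+1}-\theta$, sum over $i$, and rearrange. With $i$ distributed according to $\rho_\theta$, the result is

$$
Q:=\mathbb E\big[\theta(s_{i+1}-\theta)^2+(1-\theta)(s_i-\theta)^2\big]=\theta(1-\theta)\,\mathbb E[s_{i+1}-s_i].\tag{3}
$$

Every gap $s_{i+1}-s_i$ is at most $1/(\beta S)$. The triangle inequality gives $\sqrt r\le\sqrt Q+1/(\beta S)$, so (3) implies $r=O_\beta(1/S)$.

Each gap equals $1/(Sf(\xi))$ for some $\xi\in[s_i,s_{i+1}]$, and $1/f$ is Lipschitz. Using (3) again,

$$
Q\le\frac{\theta(1-\theta)}{Sf(\theta)}+O_\beta(S^{-3/2})\le\frac1{6(1-\beta)S}+O_\beta(S^{-3/2}),
$$

uniformly in $\theta\in[0,1]$. Let $S\to\infty$ and then $\beta\to0$. ∎

### 4.2. Testing many hypotheses.

Fix $K\ge2$ biases in $(0,1)$, with log-odds $\eta_1<\dots<\eta_K$. Each state now outputs one of these hypotheses. The error under a hypothesis is the long-run fraction of time during which another one is output. Let $P(S)$ be the infimum, over machines with at most $S$ states, of the largest of the $K$ errors. Put

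$$
\Delta_j=\eta_{j+1}-\eta_j,\qquad H=\sum_{j=1}^{K-1}\frac1{\Delta_j}.
$$

**Theorem 2.** *For all sufficiently large $S$,*

$$
\tfrac14\,e^{-(S-1)/(2H)}\le P(S)\le(K-1)\,e^{\max_j\Delta_j/2}\,e^{-(S-1)/(2H)}.
$$

*Proof.* For the lower bound we may assume, by the approximation in Remark 1, that the machine is irreducible. The increments $\Psi'(\eta_{j+1})-\Psi'(\eta_j)$ add up to at most $S-1$. Hence, for some $j$,

$$
\Delta_j\big(\Psi'(\eta_{j+1})-\Psi'(\eta_j)\big)\le(S-1)/H.
$$

By Proposition 1(c), one of the two relative entropies between the corresponding stationary laws is at most $(S-1)/(2H)$. The Bretagnolle–Huber inequality [6] states that

$$
\nu(A)+\tilde\nu(A^c)\ge\tfrac12e^{-\mathrm{KL}(\nu\|\tilde\nu)}
$$

for all distributions $\nu,\tilde\nu$ and all events $A$. This gives the lower bound.

For the upper bound, let $n_j=\lfloor(S-1)/(H\Delta_j)\rfloor\ge1$, $h_1=0$, and $h_{j+1}=h_j+n_j$. Then $h_K\le S-1$. Take a chain on $\{0,\dots,h_K\}$ that moves one step up only on face $1$ and one step down only on face $0$. By choosing the probabilities of these moves, we can make its stationary distribution proportional to $c_he^{h\eta}$ for any positive numbers $c_h$.

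Let state $h_j$ output hypothesis $j$, and choose

$$
c_{h_{j+1}}/c_{h_j}=e^{-n_j(\eta_j+\eta_{j+1})/2}.
$$

Let all other $c_h$ tend to zero. Under hypothesis $k$, consider the weights of $h_1,\dots,h_K$. Moving away from $h_k$ across the $j$th gap divides the weight by at least $e^{n_j\Delta_j/2}$. Since $n_j\Delta_j\ge(S-1)/H-\Delta_j$, the upper bound follows. ∎

## 5. A lower bound for dice.

A small mean squared error forces large errors to be very rare. The balance equation (1) allows such confidence to build up only gradually, and this takes states.

**Theorem 3.** *For every $d$ there is $c>0$ such that $R_d(S)\ge c(\log S/S)^{2/d}$ for all $S\ge2$.*

*Proof.* Restrict the parameter to $\theta_a=(1+x_a)/(4d)$ with $x\in[0,1]^d$. In this proof distances and balls refer to the maximum norm, and integrals are over $[0,1]^d$. The logarithm of every face probability is $1$-Lipschitz in $x$. Therefore every positive transition probability satisfies

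$$
e^{-\|x-z\|}\le\frac{\pi_{ij}(x)}{\pi_{ij}(z)}\le e^{\|x-z\|}.\tag{4}
$$

Let $\varepsilon$ be small, and suppose that $\varepsilon^2>16d^2R_d(S)$. Express the outputs in the coordinates $x$ and project them onto the cube. By Remark 1, there is an irreducible machine with at most $S$ states whose stationary probabilities $f_i(x)$ satisfy

$$
\sum_i\int f_i(x)\,\|t(i)-x\|^2\,dx\le\varepsilon^2.
$$

Put $m_i=\int f_i$, so that $\sum_im_i=1$.

**Step 1: many separated outputs.** Call $i$ *sharp* if $\int f_i\,\|t(i)-x\|^2\le2\varepsilon^2m_i$. The sharp states have total mass at least $1/2$. For each of them, at least half of the mass of $f_i$ lies within $2\varepsilon$ of $t(i)$. Since $\sum_if_i=1$, these balls cover a volume of at least $1/4$.

Let $Z$ be a maximal set of outputs of sharp states at mutual distance at least $8\varepsilon$. The balls of radius $10\varepsilon$ around $Z$ cover the same set, so

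$$
|Z|\ge\tfrac14(20\varepsilon)^{-d}.\tag{5}
$$

**Step 2: a growing set of states.** Fix $z\in Z$, and write $\ell(x)=\|x-z\|$ and $\varphi=1-\ell^2/(4\varepsilon^2)$. With $\varphi^\pm$ the positive and negative parts of $\varphi$, define

$$
\varphi_n=e^{n\ell}\varphi^+-e^{-n\ell}\varphi^-,\qquad A_n(z)=\Big\{i:\int f_i\varphi_n>0\Big\}.
$$

The sets $A_n=A_n(z)$ increase with $n$, and $A_0$ contains a sharp state with output $z$. By (4),

$$
\pi_{ij}(z)\,\varphi_n(x)\le\pi_{ij}(x)\,\varphi_{n+1}(x)\le\pi_{ij}(z)\,\varphi_{n+2}(x).\tag{6}
$$

Suppose that $A_n\ne V$. Multiply (1), for $A=A_n$, by $\varphi_{n+1}(x)$ and integrate. The left side is positive, by irreducibility and the first inequality in (6). Hence some $j\notin A_n$ and $i\in A_n$ satisfy $\int f_j\pi_{ji}\varphi_{n+1}>0$. The second inequality in (6) gives $j\in A_{n+2}$. Thus

$$
|A_{n+2}|\ge|A_n|+1\qquad\text{whenever }A_n\ne V.\tag{7}
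$$

**Step 3: these states stay attached to $z$.** Let $N=\lfloor\log(1/\varepsilon)\rfloor$. For small $\varepsilon$ we have $\varphi_N\le e^{2\varepsilon N}\le2$ everywhere. For $4\varepsilon\le\ell\le1$,

$$
-\varphi_N\ge\tfrac3{16}(\ell/\varepsilon)^2e^{-N\ell}\ge1.
$$

Indeed, the logarithm of the middle expression is concave in $\ell$, and the inequality holds at both endpoints.

Consequently, for $i\in A_N(z)$, at least a third of the mass of $f_i$ lies in the open ball of radius $4\varepsilon$ around $z$. This ball has volume less than $1/3$, so $A_N(z)\ne V$. By (7), $|A_N(z)|\ge N/2$.

The balls around different points of $Z$ are disjoint, so a state belongs to at most three of the sets $A_N(z)$. Together with (5), this gives

$$
S\ge\frac{\lfloor\log(1/\varepsilon)\rfloor}{24\,(20\varepsilon)^d}.
$$

This inequality fails for $\varepsilon=c_0(\log S/S)^{1/d}$ when $c_0$ is small enough. Hence $R_d(S)\ge\varepsilon^2/(16d^2)$ for that value of $\varepsilon$. ∎

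## 6. A machine that forgets.

We build a machine for a grid of possible outputs from machines for its even and odd subgrids. Each of the two machines finds its own best point. On a slower time scale, a test decides between them. This test needs to know only one coordinate of the current point, because the others can be learned again afterwards.

### 6.1. Corridors.

Fix a coordinate $a\in\{1,\dots,d\}$, a threshold $b\in[0,1]$, and an integer $n\ge2$. Let $q(x)=(1+2x)/4$. A *corridor* has states $1,\dots,n-1$ and two exits, $0$ and $n$.

After each roll the machine tosses a coin. It shows heads with probability $3/4$ if the face is $a$, and with probability $1/4$ otherwise. Thus heads has overall probability $q(\theta_a)$. On heads the machine moves up with probability $1-q(b)$. On tails it moves down with probability $q(b)$. Otherwise it stays where it is.

An *upward crossing* starts at $1$ and exits at $n$. A *downward crossing* starts at $n-1$ and exits at $0$. The upward crossing is *favorable* if $\theta_a>b$, and the downward one is favorable if $\theta_a<b$.

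**Lemma 3.** *Let $0<\delta\le1$, $\kappa\ge1$, and $n=1+\lceil\kappa/\delta\rceil$.*

*(a) Each crossing has probability at most $\delta+3|\theta_a-b|$.*

*(b) If $|\theta_a-b|\ge\delta/6$, the favorable crossing has probability at least $\delta/4$, and the other has probability at most $\delta e^{-\kappa/6}$.*

*Proof.* Let $e^y$ be the ratio of the probabilities of an upward and a downward step. The derivative of $\log(q/(1-q))$ lies in $[2,3]$ on $[0,1]$. So $y$ has the sign of $\theta_a-b$, and

$$
2|\theta_a-b|\le|y|\le3|\theta_a-b|.
$$

By the gambler's ruin formula, the crossing probabilities are $\chi(y)$ and $\chi(-y)$, where

$$
\chi(y)=\Big(\sum_{j=0}^{n-1}e^{-jy}\Big)^{-1}.
$$

This function is increasing, and $\chi(0)=1/n\le\delta$. For $y>0$ the sum is at least $(1-e^{-ny})/y\ge n/(1+ny)$. Hence $\chi(y)\le1/n+y$, which proves (a).

In (b) we have $|y|\ge\delta/3$. Now $\chi(\delta/3)\ge1-e^{-\delta/3}\ge\delta/4$. By the inequality of arithmetic and geometric means,

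$$
\chi(-\delta/3)\le n^{-1}e^{-(n-1)\delta/6}\le\delta e^{-\kappa/6}.\qquad∎
$$

### 6.2. Merging two grids.

A *progression of step* $\delta\in\{1,\frac12,\frac14,\dots\}$ is a set $(u+\delta\mathbb Z)\cap[0,1)$. Two of its points are *neighbors* if they differ by $\delta$. A point $v$ of the progression is *misplaced* for $x\in[0,1]$ if $|v-x|\ge2\delta/3$ and $v$ has a neighbor on the same side as $x$. A point that is not misplaced lies within $\delta$ of $x$.

A *grid* is a product $G=G_1\times\dots\times G_d$ of progressions, with steps $\delta_1,\dots,\delta_d$.

**Definition 2.** Let $\mu=(\mu_\theta)_{\theta\in\Theta}$ be a family of distributions on a grid $G$.

(a) The family is *realizable with $S$ states* if it is a uniform limit on $\Theta$ of stationary distributions of machines that have at most $S$ states, have the points of $G$ among their states, and have $\pi(\theta)$ irreducible for every $\theta\in\Theta$.

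(b) Its *error in coordinate $a$* is

$$
e_a(\mu)=\sup_{\theta\in\Theta}\ \sum_{v\in G:\ v_a\text{ misplaced for }\theta_a}\mu_\theta(v)\Big(\frac{v_a-\theta_a}{\delta_a}\Big)^2.
$$

**Proposition 2.** *Let $G_a$ have step $\delta\le1/2$. Let $G',G''$ be the grids obtained by replacing $G_a$ with its two subprogressions of step $2\delta$. Suppose that $\mu',\mu''$ are realizable on these grids with $S',S''$ states.*

*Then, for every $\kappa\ge1$, there is a family $\mu$ on $G$, realizable with $S'+S''+2\kappa/\delta^2$ states, such that each $\mu_\theta$ is a mixture of $\mu'_\theta$ and $\mu''_\theta$, and*

$$
e_a(\mu)\le1028\max\{e_a(\mu'),e_a(\mu'')\}+64e^{-\kappa/6}.\tag{8}
$$

*Proof.* Take disjoint machines that approximate $\mu'$ and $\mu''$. For each pair of neighbors $u,u+\delta$ in $G_a$, add one corridor as in Lemma 3, with threshold $u+\delta/2$. Exit $0$ leads to the initial state of the machine whose $a$th progression contains $u$. Exit $n$ leads to the initial state of the other machine. This adds at most $2\kappa/\delta^2$ states.

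At a grid point $v$, the new machine enters each corridor adjacent to $v_a$ with probability $\gamma$, at the state next to the end that corresponds to $v_a$. With the remaining probability it follows its old rule. All grid points with the same $a$th coordinate use the same corridors. The new chain is irreducible for every $\theta$.

Let $\sigma(v)$ be the sum of the probabilities of the one or two crossings that start from $v_a$. Put $\sigma=0$ at old states outside $G$. A stay in a new corridor has bounded expected duration, so the new corridors have stationary mass $O(\gamma)$. The chain observed only outside them satisfies the assumptions of Lemma 2.

Let $\gamma\to0$, and then let the two machines approach $\mu'$ and $\mu''$. Both limits are uniform, because $\sigma$ is bounded away from zero on $G$, uniformly in $\theta$. We obtain the realizable family

$$
\mu_\theta=\frac{c''\mu'_\theta+c'\mu''_\theta}{c'+c''},\qquad c'=\sum_{v\in G'}\mu'_\theta(v)\sigma(v),\quad c''=\sum_{v\in G''}\mu''_\theta(v)\sigma(v).\tag{9}
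$$

It remains to prove (8). Fix $\theta$, and put

$$
D(v)=|v_a-\theta_a|/\delta,\qquad\bar e=4\max\{e_a(\mu'),e_a(\mu'')\}.
$$

Call a value in $G_a$ *bad* if it is misplaced in its own subprogression, and call $v$ bad if $v_a$ is bad. Bad points have $D\ge4/3$. Under both $\mu'_\theta$ and $\mu''_\theta$, the expectation of $D^2\mathbf 1_{\{\text{bad}\}}$ is at most $\bar e$. From now on, "misplaced" and "neighbor" refer to $G_a$.

Let $u$ be a point of $G_a$ nearest to $\theta_a$. By symmetry, assume that $u\in G'_a$. The point $u$ is not misplaced. Every point at distance at least $2\delta$ from $u$ is at distance at least $3\delta/2$ from $\theta_a$, and is bad. The neighbors of $u$ have $D\le2$. Hence the sum that defines $e_a(\mu)$ is at most

$$
\bar e+4\,\mu_\theta\big(v_a\text{ is a misplaced neighbor of }u\text{ and is not bad}\big).\tag{10}
$$

**Case 1: some neighbor of $u$ is not misplaced.** This neighbor is at distance less than $2\delta/3$ from $\theta_a$. The other neighbor, if it exists, is at distance more than $4\delta/3$ and is bad. So the probability in (10) is zero.

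**Case 2: every neighbor of $u$ is misplaced.** Then $\theta_a$ is at distance at least $\delta/6$ from each threshold adjacent to $u$, and the crossings toward $u$ are the favorable ones.

By Lemma 3(b), $\sigma(v)\le2\delta e^{-\kappa/6}$ when $v_a=u$. All other points of $G'$ are bad, and for them Lemma 3(a) gives

$$
\sigma(v)\le2\delta\big(\tfrac52+3D(v)\big)\le8\delta D(v)^2.
$$

Therefore $c'\le2\delta e^{-\kappa/6}+8\delta\bar e$.

If $\bar e\le1/2$, then $\mu''_\theta$ gives probability at least $1/2$ to points whose $a$th coordinate is a neighbor of $u$. Lemma 3(b) gives $c''\ge\delta/8$. By (9),

$$
\mu_\theta(G'')\le c'/c''\le16e^{-\kappa/6}+64\bar e.
$$

If $\bar e>1/2$, this bound on $\mu_\theta(G'')$ is trivial. The event in (10) is contained in $G''$.

In both cases (10) is at most $257\bar e+64e^{-\kappa/6}$, which is (8). ∎

### 6.3. The recursion.

**Theorem 4.** *We have $R_2(S)=O(\log^2S/S)$. For $d\ge3$ we have $R_d(S)=O\big((\log S/S)^{2/d}\big)$.*

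*Proof.* Let $\varepsilon=2^{-L}$. A grid has *level* $l$ if all its steps equal $2^l\varepsilon$, where $0\le l\le L$. A grid of level $L$ is a single point. It carries a family that is realizable with one state and has error zero in every coordinate.

Split a grid of level $l<L$ along the coordinates $1,\dots,d$ in turn. This gives $2^d$ grids of level $l+1$. Reassemble it by $2^d-1$ applications of Proposition 2, with $\kappa_l=48(l+1)$.

A merge along one coordinate does not increase the largest error in any other coordinate, since it produces a mixture. So the largest error $E_l$ at level $l$ satisfies

$$
E_L=0,\qquad E_l\le1028E_{l+1}+64e^{-8(l+1)}.
$$

Since $e^8>2\cdot1028$,

$$
E_0\le64\sum_{l\ge0}1028^le^{-8(l+1)}<1.
$$

Let each point of the level $0$ grid output itself, and let the other states output anything. A coordinate that is not misplaced is accurate to within $\varepsilon$. The limiting family therefore has risk at most $d(1+E_0)\varepsilon^2$. Some machine that approximates it has risk at most $3d\varepsilon^2$ for all $\theta$.

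There are $2^{dl}$ grids at level $l$. The number of states is thus at most

$$
\varepsilon^{-d}+\sum_{l=0}^{L-1}2^{dl}(2^d-1)\frac{2\kappa_l}{(2^l\varepsilon)^2}
=\varepsilon^{-d}+O\Big(\varepsilon^{-2}\sum_{l=0}^{L-1}(l+1)\,2^{(d-2)l}\Big).\tag{11}
$$

This is $O(\varepsilon^{-2}L^2)$ for $d=2$, and $O(\varepsilon^{-d}L)$ for $d\ge3$. Choose the largest $L$ for which this bound does not exceed $S$. ∎

Theorems 3 and 4 together give the following.

**Corollary 1.** *For $d\ge3$, $R_d(S)\asymp(\log S/S)^{2/d}$. For $d=2$,*

$$
c\,\frac{\log S}{S}\le R_2(S)\le C\,\frac{\log^2S}{S}.
$$

**Remark 2.** The sum in (11) explains the three regimes. A merge at step $\delta$ costs about $\delta^{-2}$ states, which is the price of learning one coin to that accuracy. For $d=1$ the finest level dominates the sum, and for $d\ge3$ the coarsest does. For $d=2$ all levels contribute, and we do not know whether the second logarithm is necessary.

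**Remark 3.** As in [11, 12], only long-run performance is measured. The machine of Theorem 4 uses very small transition probabilities, and we make no claim about the number of rolls it needs to approach its limit.

## Appendix. List of symbols.

| Symbol | Meaning |
|---|---|
| $d$ | number of faces minus one |
| $e_a(\mu)$ | error of a family in coordinate $a$, Definition 2 |
| $G$, $\delta_a$ | grid and its steps, Section 6.2 |
| $P(S)$ | minimax testing error, Section 4.2 |
| $r(\theta)$, $R_d(S)$ | risk and minimax risk, Section 2 |
| $t(i)$ | output of state $i$ |
| $V$, $S$ | set of states and bound on its size |
| $\eta$ | log-odds of a coin |
| $\theta$, $\Theta$ | parameter and parameter set |
| $\pi(\theta)$, $\rho_\theta$ | transition matrix and long-run distribution |
| $\Psi$ | potential, Section 3.1 |
| $\Omega_i$, $\Omega$ | weight of the $i$-rooted trees and of all rooted trees |
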